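\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title[The quantum Ising model on star-like graphs]
{A Short Derivation of the Critical Value of the Quantum Ising Model on
Star-Like Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"ornberg proved that the ground state of the transverse-field Ising model
has critical ratio $2$ on every star-like graph. We give a short proof, in
which the upper and lower bounds both come from one elementary matrix
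inequality. The proof does not use the critical value on $\ZZ$, exponential
decay, the Lieb inequality or planar duality.
\end{abstract}

\maketitle

\section{Introduction}

On a finite graph $G=(V,E)$, the quantum Ising model with coupling $\lambda>0$
and transverse field $\delta>0$ is defined by the operator
\begin{equation}
H=-\frac{\lambda}{2}\sum_{xy\in E}Z_xZ_y-\delta\sum_{x\in V}X_x
\end{equation}
on $\bigotimes_{x\in V}\CC^2$, where $Z_x$ and $X_x$ act on the factor $x$ as
the Pauli matrices
\[
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Letting $\beta\to\infty$ in $e^{-\beta H}/\tr(e^{-\beta H})$ gives the ground
state, and an infinite graph is treated as a limit of finite ones. Long-range
order in the ground state corresponds to percolation in a random-cluster model
on $G\times\RR$, see~\cite{akn,an}. The \emph{critical ratio} is the value of
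$\lambda/\delta$ at which percolation sets in.

This article gives a new proof of a theorem of Bj\"ornberg~\cite{bjo}, which
finds the critical ratio for the \emph{star-like} graphs of
Definition~\ref{star_def}. The full statement is Theorem~\ref{main_thm}, and
the basic example is the following.

\begin{theorem}
On a graph made of finitely many half-lines joined at one vertex, the
ground-state quantum Ising model has critical ratio $\lambda/\delta=2$.
\end{theorem}

For $G=\ZZ$ the value $2$ goes back to Pfeuty's exact solution~\cite{pfeuty}.
Bj\"ornberg and Grimmett~\cite{bg} recovered it from their theorem that the
phase transition is sharp, and Duminil-Copin, Li and Manolescu~\cite{dlm}
found the critical value on $\ZZ\times\RR$ for every cluster weight $q\geq1$.
The proof for star-like graphs in~\cite{bjo}, also presented
in~\cite[Chapter~4]{thesis}, starts from the critical value on $\ZZ$ and the
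exponential decay proved in~\cite{bg}. It transfers this decay to wired boxes
by the Lieb inequality, constructs infinite dual paths in wedges, and joins
these into dual half-circuits. We replace all of these steps, and the results
on $\ZZ$ behind them, by Lemma~\ref{matrix_lem}, whose proof is half a page of
linear algebra. The only results we quote are the general properties of
random-cluster measures in Proposition~\ref{basic_prop}.

The matrix $\Gamma$ used in that lemma is well known. It is the edge zero mode
of the open Ising chain~\cite{pfeuty,kitaev,fendley16}, written in terms of
abstract generators as in~\cite{fendley19}. Peschel~\cite{peschel} obtained
the surface magnetisation of the chain from its normalisation; see
also~\cite{ir}, where fixed boundary spins are treated by duality. Bounding an
autocorrelation by the overlap with a conserved quantity is an idea of
Mazur~\cite{mazur}, and the zero mode is used in this way, in real time,
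in~\cite{kylf}. Our contribution is to observe that one such bound, in
imaginary time, gives both percolation when $\lambda/\delta>2$ and the
blocking events needed on a star-like graph when $\lambda/\delta<2$. The last
step, which combines the blocking events by positive association and a
zero--one law, is adapted from~\cite{bjo}.

\section{Background and notation}

Throughout, $G=(V,E)$ is an infinite connected graph with finite degrees, and
$\cO$ is an arbitrary fixed vertex.

\begin{definition}\label{star_def}
The graph $G$ is \emph{star-like} if all but finitely many of its vertices
have degree at most two.
\end{definition}

The definition in~\cite{bjo} also asks for planarity, which we shall not need.

A configuration consists of a locally finite set of \emph{bridges} in
$E\times\RR$ and a locally finite set of \emph{deaths} in $V\times\RR$. Under
the measure $\mu$ these are independent Poisson processes, of rate $\lambda$
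for each edge and $\delta$ for each vertex. We also write $\mu(\cdot)$ for
expectation. A \emph{path} moves up and down the lines $\{x\}\times\RR$
without meeting a death, and may cross any bridge $(xy,t)$ between its ends
$(x,t)$ and $(y,t)$. The relation of being joined by a path is written $\lra$,
and its classes are the \emph{clusters}. An event is \emph{increasing} if it
is preserved by adding bridges and removing deaths, \emph{decreasing} if its
complement is increasing, and \emph{local} if it depends only on a bounded
region.

A \emph{box} is a set $\Lambda=W\times[-T,T]$ with $W\subseteq V$ finite. The
\emph{clusters of $\Lambda$} are defined using only paths that stay in
$\Lambda$. Such a cluster is \emph{interior} if it contains no point at time
$\pm T$ and no end of a bridge leading out of $\Lambda$. Let $k^0_\Lambda$ be
the number of clusters of $\Lambda$, and $k^1_\Lambda$ the number of interior
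ones.

\begin{definition}
The free ($b=0$) and wired ($b=1$) random-cluster measures on $\Lambda$, with
cluster weight $q=2$, are given by
\[
d\Phi^b_\Lambda=\frac{2^{k^b_\Lambda}}{\mu(2^{k^b_\Lambda})}\,d\mu .
\]
\end{definition}

The next proposition collects the standard facts that we use. See
\cite[Chapter~2]{thesis} for the space--time model and
\cite[Chapters~3 and~4]{grimmett} for the discrete originals. They hold for
all $\lambda$ and $\delta$, and carry no information about where the
transition lies.

\begin{proposition}\label{basic_prop}
The weak limits $\Phi^b=\lim_{\Lambda\uparrow V\times\RR}\Phi^b_\Lambda$ exist
and have the following properties.
\begin{enumerate}
\item[(i)] \emph{Comparison.} Let $A$ be an increasing local event. Then
$\Phi^0(A)\leq\Phi^1(A)\leq\mu(A)$. If $A$ depends only on the deaths in
$\Lambda$ and the bridges with both ends in $\Lambda$, then
$\Phi^0_\Lambda(A)\leq\Phi^0(A)$. If it depends only on the deaths in
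$\Lambda$ and the bridges with at least one end in $\Lambda$, then
$\Phi^1(A)\leq\Phi^1_\Lambda(A)$.
\item[(ii)] \emph{Positive association.} If $A$ and $A'$ are decreasing local
events, then $\Phi^b(A\cap A')\geq\Phi^b(A)\Phi^b(A')$.
\item[(iii)] \emph{Ergodicity.} The measure $\Phi^b$ is invariant under time
shifts and is tail-trivial. In particular, an event invariant under time
shifts has probability $0$ or $1$.
\end{enumerate}
\end{proposition}

Put
\[
\theta^b=\Phi^b(\text{the cluster of $(\cO,0)$ is unbounded}),
\]
so that $\theta^0\leq\theta^1$ by~(i). The \emph{critical value} $\rho_c(2)$
is the number such that, for $b=0$ and $b=1$, we have $\theta^b=0$ when
$\lambda/\delta<\rho_c(2)$ and $\theta^b>0$ when $\lambda/\delta>\rho_c(2)$.

\section{The critical value}

\begin{theorem}\label{main_thm}
Every star-like graph has $\rho_c(2)=2$. More precisely,
\begin{enumerate}
\item[(a)] if $\lambda/\delta>2$ then $\theta^0\geq1-(2\delta/\lambda)^2$;
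\item[(b)] if $\lambda/\delta<2$ then $\theta^1=0$.
\end{enumerate}
\end{theorem}

The upper bound on $\rho_c(2)$ is obtained in~\cite{bjo} from a copy of $\ZZ$
inside $G$. Our argument needs only a half-line, so it also covers star-like
graphs such as $\ZZ_+$ that contain no such copy.

The plan is as follows. Along a half-line, the terms of $H$ form a sequence
\[
\dots,\ X_1,\ Z_1Z_2,\ X_2,\ Z_2Z_3,\ \dots
\]
in which neighbours anticommute and all other pairs commute. This description
treats the two kinds of term alike, so an inequality that uses nothing else
can be applied whichever of $\lambda/2$ and $\delta$ is the larger. We first
prove such an inequality. For $\lambda/2>\delta$ it says that two points of
the line $\{0\}\times\RR$ are connected with probability bounded below. For
$\lambda/2<\delta$ it says that an interval of that line is shielded, again
with probability bounded below, however long the interval is. The theorem
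follows quickly from these two statements.

\begin{lemma}\label{matrix_lem}
Let $0<a<c$ and $r=a/c$, and let $n\geq1$ be large enough that
$\eps:=(2ar^n)^{1/2}\leq1$. Let $g_0,\dots,g_{2n+1}$ be real symmetric
matrices with $g_i^2=1$, such that $g_i$ and $g_j$ anticommute if $|i-j|=1$
and commute otherwise. Put
\[
L=a(g_1+g_3+\dots+g_{2n+1})+c(g_2+g_4+\dots+g_{2n}).
\]
Then for every real vector $v\neq0$ and every $t>0$, the ratio
\begin{equation}\label{Q_eq}
Q_T=\frac{\langle v,\,e^{(T-t)L}g_0\,e^{2tL}g_0\,e^{(T-t)L}v\rangle}
{\langle v,\,e^{2TL}v\rangle}
\end{equation}
satisfies
\begin{equation}\label{bound_eq}
\lim_{T\to\infty}Q_T\geq(1-r^2)(1-\eps)^2e^{-2t\eps}.
\end{equation}
\end{lemma}

For fixed $t$, the right side of~\eqref{bound_eq} tends to $1-r^2$ as
$n\to\infty$.

\begin{proof}
Let $\gamma_j=g_0g_1\cdots g_j$. This is an orthogonal matrix, and reversing
the product shows that its transpose is $(-1)^j\gamma_j$. So each
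$\gamma_{2j}$ is symmetric with square $1$. For $i\geq1$, the matrix $g_i$
anticommutes with $\gamma_j$ if $i\in\{j,j+1\}$, and commutes with it
otherwise. It follows that $\gamma_j$ anticommutes with
$\gamma_k=\gamma_jg_{j+1}\cdots g_k$ whenever $j<k$, and that
\[
L\gamma_{2j}-\gamma_{2j}L=-2c\,\gamma_{2j-1}-2a\,\gamma_{2j+1}
\qquad(0\leq j\leq n),
\]
where $\gamma_{-1}=0$. Hence the symmetric matrix
$\Gamma=\sum_{j=0}^n(-r)^j\gamma_{2j}$ satisfies
\begin{equation}\label{mode_eq}
\Gamma^2=\sum_{j=0}^nr^{2j},\qquad
\Gamma g_0+g_0\Gamma=2,\qquad
L\Gamma-\Gamma L=-2a(-r)^n\gamma_{2n+1}.
\end{equation}
In the last identity the sum telescopes because $cr=a$.

Expanding $v$ in eigenvectors of $L$, we see that $e^{sL}v/\|e^{sL}v\|$
converges as $s\to\infty$ to a unit eigenvector $\psi$, say with eigenvalue
$\ell$. Therefore
\begin{equation}\label{limit_eq}
\lim_{T\to\infty}Q_T=\langle g_0\psi,\,e^{2t(L-\ell)}g_0\psi\rangle .
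\end{equation}
The three identities in~\eqref{mode_eq} give, in turn,
\[
\|\Gamma\psi\|\leq(1-r^2)^{-1/2},\qquad
\langle\Gamma\psi,g_0\psi\rangle=1,\qquad
\|(L-\ell)\Gamma\psi\|=\eps^2 .
\]
Let $P$ be the orthogonal projection onto the span of the eigenvectors of $L$
with eigenvalues in $[\ell-\eps,\ell+\eps]$. Then
$\|(1-P)\Gamma\psi\|\leq\eps^{-1}\|(L-\ell)\Gamma\psi\|=\eps$, so
\[
1=\langle\Gamma\psi,Pg_0\psi\rangle+\langle(1-P)\Gamma\psi,g_0\psi\rangle
\leq(1-r^2)^{-1/2}\|Pg_0\psi\|+\eps .
\]
Since~\eqref{limit_eq} is at least $e^{-2t\eps}\|Pg_0\psi\|^2$, this
proves~\eqref{bound_eq}.
\end{proof}

\subsection{Two estimates in the half-plane}

To read $Q_T$ as a probability we use the usual Poisson
expansion~\cite{akn,an}, which we now derive. Take consecutive vertices
$0,1,\dots,m$ along a self-avoiding walk in $G$, and a subset $W$ of them.
Keep only the bridges on the $m$ edges of the walk and the deaths at the
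vertices of $W$. A \emph{colouring} of $\{0,\dots,m\}\times[s,s']$ is an
assignment of signs $\pm1$ that is constant on each interval free of deaths,
and agrees at the two ends of each bridge.

We work in $(\RR^2)^{\otimes(m+1)}$, with its standard basis $|\sigma\rangle$
indexed by $\sigma\in\{\pm1\}^{m+1}$. Thus $Z_x$ multiplies $|\sigma\rangle$
by $\sigma_x$, and $X_x$ reverses $\sigma_x$. To a bridge between $x$ and
$x+1$ attach the matrix $\frac12(1+Z_xZ_{x+1})$, which forces the two signs to
agree. To a death at $x$ attach $1+X_x$, which allows either sign to follow.
Let $M_{s,s'}$ be the product of the matrices with times in $[s,s']$, later
times standing to the left. Then $\langle\sigma'|M_{s,s'}|\sigma\rangle$ is
the number of colourings equal to $\sigma$ at time $s$ and to $\sigma'$ at
time $s'$.

The number of factors in $M_{s,s'}$ is Poisson with mean $\kappa u$, where
$\kappa=\lambda m+\delta|W|$ and $u=s'-s$. Given this number, the factors are
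independent, each with mean $1+(L-\lambda m/2)/\kappa$, where
\begin{equation}\label{L_eq}
L=\frac\lambda2\sum_{x=0}^{m-1}Z_xZ_{x+1}+\delta\sum_{x\in W}X_x .
\end{equation}
Summing the exponential series gives $\mu(M_{s,s'})=e^{u(L-\lambda m/2)}$.
Disjoint time intervals are independent, so for this $L$ and for $T>t$ the
ratio~\eqref{Q_eq} is
\begin{equation}\label{count_eq}
Q_T=\frac{\mu\big(\langle v,\,M_{t,T}\,g_0\,M_{-t,t}\,g_0\,M_{-T,-t}\,
v\rangle\big)}{\mu\big(\langle v,\,M_{-T,T}\,v\rangle\big)} .
\end{equation}

\begin{lemma}\label{order_lem}
If $\lambda/\delta>2$, then for all $t>0$,
\[
\Phi^0\big((\cO,-t)\lra(\cO,t)\big)\geq1-(2\delta/\lambda)^2 .
\]
\end{lemma}

\begin{proof}
Label the vertices of a geodesic of length $n$ from $\cO$ as $0,\dots,n$. Take
$m=n$, $W=\{0,\dots,n\}$ and $\Lambda=W\times[-T,T]$. The matrix~\eqref{L_eq}
has the form required in Lemma~\ref{matrix_lem}, with $a=\delta$,
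$c=\lambda/2$ and
\[
(g_0,\dots,g_{2n+1})=(Z_0,\ X_0,\ Z_0Z_1,\ X_1,\ \dots,\ Z_{n-1}Z_n,\ X_n).
\]
Let $v=\sum_\sigma|\sigma\rangle$. The inner product in the denominator
of~\eqref{count_eq} counts all colourings, and so equals $2^{k^0_\Lambda}$.
The one in the numerator is the sum over colourings of the product of the
signs at $(0,-t)$ and $(0,t)$. This is $2^{k^0_\Lambda}$ if the two points lie
in the same cluster of $\Lambda$, and zero otherwise. By
Proposition~\ref{basic_prop}(i),
\[
Q_T=\Phi^0_\Lambda\big((\cO,-t)\lra(\cO,t)\text{ in }\Lambda\big)
\leq\Phi^0\big((\cO,-t)\lra(\cO,t)\big).
\]
Let $T\to\infty$, apply~\eqref{bound_eq}, and let $n\to\infty$.
\end{proof}

An \emph{arm} of $G$ is an infinite sequence of distinct vertices, which we
label $0,1,2,\dots$, such that the neighbours of each $x\geq1$ are exactly
$x-1$ and $x+1$. The vertex $0$ is its \emph{root}. Given an arm, $n\geq1$ and
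$T>t>0$, put
\begin{gather*}
\Lambda=\{1,\dots,n\}\times[-T,T],\qquad I=\{0\}\times[-t,t],\\
\partial\Lambda=\big(\{0,n+1\}\times[-T,T]\big)\cup
\big(\{1,\dots,n\}\times\{-T,T\}\big).
\end{gather*}
A cluster of $\Lambda$ \emph{touches} a point of $\partial\Lambda$ if it
contains that point or is joined to it by a bridge. The interior clusters are
those that touch no such point. Let $A=A(t,n,T)$ be the event that no cluster
of $\Lambda$ touches both $I$ and $\partial\Lambda\setminus I$. It is a
decreasing local event. When it occurs, a path that enters $\Lambda$ from $I$
can leave $\Lambda$ only by returning to $I$.

\begin{lemma}\label{shield_lem}
If $\lambda/\delta<2$, then for every arm and every $t>0$ there are $n$ and
$T$ such that
\[
\Phi^1\big(A(t,n,T)\big)\geq p:=\tfrac12\big(1-(\lambda/2\delta)^2\big).
\]
\end{lemma}

\begin{proof}
Take $m=n+1$ and $W=\{1,\dots,n\}$. The matrix~\eqref{L_eq} again has the form
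required in Lemma~\ref{matrix_lem}, now with $a=\lambda/2$, $c=\delta$ and
\[
(g_0,\dots,g_{2n+1})=(X_0,\ Z_0Z_1,\ X_1,\ Z_1Z_2,\ \dots,\ X_n,\ Z_nZ_{n+1}).
\]
Let $v=|{+}\cdots{+}\rangle$. No deaths are kept at $0$ or $n+1$, so the inner
product in the denominator of~\eqref{count_eq} counts the colourings equal to
$+1$ on all of $\partial\Lambda$. There are $2^{k^1_\Lambda}$ of these. In the
numerator, the two factors $X_0$ reverse the sign at $0$ at times $-t$ and
$t$. That inner product therefore counts the colourings of the clusters of
$\Lambda$ that agree with the boundary values $-1$ on $I$ and $+1$ on
$\partial\Lambda\setminus I$. There are $2^{k^1_\Lambda}$ of these if $A$
occurs, and none otherwise. By Proposition~\ref{basic_prop}(i), applied to the
complement of $A$,
\[
Q_T=\Phi^1_\Lambda(A)\leq\Phi^1(A).
\]
Choose $n$ so that the right side of~\eqref{bound_eq} exceeds $p$, and then
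choose $T$ large.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
(a) By Lemma~\ref{order_lem} and invariance under time shifts, each of the
events $\{(\cO,0)\lra(\cO,j)\}$, $j=1,2,\dots$, has $\Phi^0$-probability at
least $1-(2\delta/\lambda)^2$. By Fatou's lemma, infinitely many of them occur
with at least this probability. When they do, the cluster of $(\cO,0)$ is
unbounded.

(b) Remove from $G$ the vertex $\cO$ and all vertices of degree at least
three. Finitely many components remain, each adjacent to a removed vertex. Let
$K$ be the finite set made up of the removed vertices and the finite
components. The vertices of an infinite component have degree at most two in
$G$, and one of them has a neighbour in $K$. So that component is a half-line,
attached to $K$ by a single edge at its endpoint. Thus $G$ consists of $K$
together with a finite number $N$ of arms rooted in $K$.

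Fix $t>0$. For the $i$th arm, let $\Lambda_i$ and $A_i$ be the box and the
event supplied by Lemma~\ref{shield_lem}. Let $C$ be the event that, for every
$x\in K$, each of the intervals $\{x\}\times(t,t+1)$ and
$\{x\}\times(-t-1,-t)$ contains a death and contains no end of a bridge. This
event is decreasing and local, and $\eta:=\mu(C)>0$ does not depend on $t$. By
Proposition~\ref{basic_prop}(i) and~(ii),
\begin{equation}\label{block_eq}
\Phi^1(C\cap A_1\cap\dots\cap A_N)\geq\eta p^N .
\end{equation}

Suppose that the event in~\eqref{block_eq} occurs, and follow a path starting
in $K\times[-t,t]$. As long as it stays in $K\times\RR$, the event $C$ keeps
it in $K\times[-t-1,t+1]$ and lets it cross bridges only at times in $[-t,t]$.
If it crosses into the $i$th arm, then $A_i$ keeps it in $\Lambda_i$ until it
returns to $K\times[-t,t]$. The path is therefore confined to the bounded set
\[
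\big(K\times[-t-1,t+1]\big)\cup\Lambda_1\cup\dots\cup\Lambda_N .
\]

Hence, with probability at least $\eta p^N$, no unbounded cluster meets
$K\times[-t,t]$. This bound does not depend on $t$, so letting $t\to\infty$
gives
\[
\Phi^1(\text{no unbounded cluster meets }K\times\RR)\geq\eta p^N>0 .
\]
The last event is invariant under time shifts, and so has probability one by
Proposition~\ref{basic_prop}(iii). Since $\cO\in K$, we conclude that
$\theta^1=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akn}
M.~Aizenman, A.~Klein and C.~M. Newman,
Percolation methods for disordered quantum Ising models,
in \emph{Phase Transitions: Mathematics, Physics, Biology}
(R.~Koteck\'y, ed.), World Scientific, 1993.

\bibitem{an}
M.~Aizenman and B.~Nachtergaele,
Geometric aspects of quantum spin states,
\emph{Comm. Math. Phys.} 164 (1994), 17--63.

\bibitem{bjo}
J.~E. Bj\"ornberg,
Critical value of the quantum Ising model on star-like graphs,
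\emph{J. Stat. Phys.} 135 (2009), 571--583. arXiv:0812.3113.

\bibitem{thesis}
J.~E. Bj\"ornberg,
\emph{Graphical representations of Ising and Potts models},
Ph.D. thesis, University of Cambridge, 2009. arXiv:1011.2683.

\bibitem{bg}
J.~E. Bj\"ornberg and G.~R. Grimmett,
The phase transition of the quantum Ising model is sharp,
\emph{J. Stat. Phys.} 136 (2009), 231--273. arXiv:0901.0328.

\bibitem{dlm}
H.~Duminil-Copin, J.-H. Li and I.~Manolescu,
Universality for the random-cluster model on isoradial graphs,
\emph{Electron. J. Probab.} 23 (2018). arXiv:1711.02338.

\bibitem{fendley16}
P.~Fendley,
Strong zero modes and eigenstate phase transitions in the XYZ/interacting
Majorana chain,
\emph{J. Phys. A} 49 (2016), 30LT01.

\bibitem{fendley19}
P.~Fendley,
Free fermions in disguise,
\emph{J. Phys. A} 52 (2019), 335002.

\bibitem{grimmett}
G.~R. Grimmett,
\emph{The Random-Cluster Model}, Springer, 2006.

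\bibitem{ir}
F.~Igl\'oi and H.~Rieger,
Random transverse Ising spin chain and random walks,
\emph{Phys. Rev. B} 57 (1998), 11404. arXiv:cond-mat/9709260.

\bibitem{kylf}
J.~Kemp, N.~Y. Yao, C.~R. Laumann and P.~Fendley,
Long coherence times for edge spins,
\emph{J. Stat. Mech.} (2017), 063105. arXiv:1701.00797.

\bibitem{kitaev}
A.~Yu. Kitaev,
Unpaired Majorana fermions in quantum wires,
\emph{Phys.-Usp.} 44 (2001), supplement, 131--136.

\bibitem{mazur}
P.~Mazur,
Non-ergodicity of phase functions in certain systems,
\emph{Physica} 43 (1969), 533--545.

\bibitem{peschel}
I.~Peschel,
Surface magnetization in inhomogeneous two-dimensional Ising lattices,
\emph{Phys. Rev. B} 30 (1984), 6783.

\bibitem{pfeuty}
P.~Pfeuty,
The one-dimensional Ising model with a transverse field,
\emph{Ann. Physics} 57 (1970), 79--90.

\end{thebibliography}

\end{document}
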